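# Mean-field limit without cut-off for the two-dimensional pseudo-gravity model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $N$-particle description of a planar cloud of cold atoms driven by the shadow force. The interaction kernel is attractive, does not derive from a potential, and is a singular measure carried by two lines. We prove that the particles follow the mean-field equation at the rate $N^{-1/2}$, up to logarithms, for as long as its solution stays bounded. No smallness or symmetry is assumed, and the estimates are uniform in the regularization parameter. They hold for every trajectory and for the mass of every triangle, down to microscopic scales. The fluctuations are Gaussian. We also construct the system without regularization, in which the particles interact through local times, and show that it obeys the same estimates.

**Key words.** Attractive forces. Mean-field regime. Propagation of chaos. Local times.

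## 1 Introduction

The lasers that cool the atoms of a magneto-optical trap are attenuated as they cross the cloud. The resulting imbalance of radiation pressure, known as the shadow effect [6], pulls each atom towards those lying on the same beam. Consider a flat cloud lit along the two coordinate axes, and leave aside the confining force. Its density obeys [2]
$$\partial_t\rho=D\Delta\rho-\nabla\cdot(\rho\,K*\rho),\qquad K(x,y)=-\big(\operatorname{sgn}(x)\delta(y),\ \delta(x)\operatorname{sgn}(y)\big).\tag{1.1}$$
We normalize the mass to $1$, so that small $D$ amounts to large mass.

Barré, Crisan and Goudon [1] constructed global solutions for large $D$. They also studied the particle system
$$dZ_i=\frac1N\sum_{j\ne i}K_\varepsilon(Z_i-Z_j)\,dt+\sqrt{2D}\,dB_i,\qquad 1\le i\le N,\tag{1.2}$$
where $K_\varepsilon$ is $K$ smoothed by a Gaussian of width $\varepsilon$. For large $D$, symmetric data and $\varepsilon\sim(\log N)^{-1/2}$, they proved convergence at a rate $(\log N)^{-a}$ with $a<1/4$ [1, Theorem 5.2]. They observed much faster convergence in simulations. The case $\varepsilon=0$ was not treated.

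We prove that the rate is $N^{-1/2}$ up to logarithms. This holds for every $D>0$, without symmetry, with no relation between $\varepsilon$ and $N$, and also for $\varepsilon=0$. Three features of $K$ put this outside the methods known to us.

- $K$ is not a function. For $\varepsilon=0$ the drift in (1.2) is singular with respect to $dt$, so Girsanov's theorem is unavailable. The duality method [4, 7] and the multiscale metric of [17] need no potential, but they concern forces given by functions. The results of [12] reach distributions only for noise rougher than Brownian motion.
- $K$ is attractive and has no potential. The entropy method of Jabin and Wang [16] requires $\nabla\cdot K\in W^{-1,\infty}$, whereas $\nabla\cdot K=-4\delta_0$. The arguments for the Keller–Segel system in [5, 11] use the form of the logarithmic potential and a subcritical mass. The fluctuation theorem of [21] applies to the divergence-free vortex kernel.
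- $K$ is homogeneous of degree $-1$. It has the strength of the diffusion at every scale, and its coefficient is not small.

We proceed as follows.

1. Section 2 introduces a class of kernels containing (1.1) and states the main estimates (Theorem 2.2) and a central limit theorem (Theorem 2.3).
2. In Section 3 we stop the system when the mass of some triangle deviates too much from its mean-field value. Before that time no thin strip is crowded, and a Tanaka identity bounds the total drift of each particle.
3. Section 4 treats the part of the interaction that is quadratic in the fluctuation. Itô's formula for a two-body corrector replaces it by three-body terms. Each is a total drift multiplied by the fluctuation of a thin set, and this gains a power of $N$.
4. Section 5 shows that the stopping time is not reached and proves both theorems.
5. Section 6 constructs the system with $\varepsilon=0$ and extends the results to it (Theorem 6.1).

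Two-body correctors were used for coagulating particles by Hammond and Rezakhanlou [13]; see also [9]. Stopping-time arguments for mean-field limits appear in [3], and bounds uniform over a class of test functions in [15]. Estimate (2.5) is modelled on the local laws of random matrix theory [8]. The coupling is Sznitman's [20], who also studied local-time interactions on the line [19]. Inequality (6.3) plays the role of the boundary property of reflected Brownian motion in [18].

We do not discuss the lifespan of the solution of (1.1) for small $D$, nor uniqueness in law when $\varepsilon=0$. The powers of $\log N$ are not optimized.

## 2 Regularized problem

Let $g_r$ and $\delta_r$ be the centred Gaussian densities of standard deviation $r$ in dimensions two and one, and let $\operatorname{sgn}_r=\operatorname{sgn}*\,\delta_r$. In Sections 2–5, $\kappa$ is any finite $\mathbb R^2$-valued measure on the unit circle, and
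$$K(z)=\int\operatorname{sgn}(z\cdot e)\,\delta(z\cdot e^\perp)\,\kappa(de),\qquad K_r=K*g_r=\int\operatorname{sgn}_r(z\cdot e)\,\delta_r(z\cdot e^\perp)\,\kappa(de).\tag{2.1}$$
We set $K_0=K$. These are the odd vector measures that are homogeneous of degree $-1$. The pseudo-gravity kernel corresponds to $\kappa=-e_1\delta_{e_1}-e_2\delta_{e_2}$. The heat equation gives
$$\Delta\int_a^bK_r\,r\,dr=K_b-K_a.\tag{2.2}$$

Put $\|f\|_k=\sum_{|\beta|\le k}\sup_z e^{|z|}|\partial^\beta f(z)|$. Throughout, $\rho_0$ is a $C^2$ probability density with $\|\rho_0\|_2<\infty$. We write $\rho^\varepsilon$ for the solution of the equation in (1.1) with kernel $K_\varepsilon$ and data $\rho_0$.

**Lemma 2.1.** *There is a unique maximal mild solution $\rho=\rho^0$ on an interval $[0,T^*)$ with $\|\rho\|_0$ locally bounded. For $T<T^*$ there are $C$ and $\varepsilon_0\in(0,1]$ such that*
$$\|\rho^\varepsilon_t\|_2\le C,\qquad\|\rho^\varepsilon_t-\rho_t\|_0\le C\varepsilon^2\qquad(t\le T,\ 0\le\varepsilon\le\varepsilon_0).\tag{2.3}$$
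*For the pseudo-gravity kernel, $T^*<\infty$ only if $\rho$ is unbounded on $[0,T^*)$.*

**Proof.** The integrals of $e^{-|z|}$ along lines are bounded, so $\|K_\varepsilon*f\|_\infty\le C\|f\|_0$ for $\varepsilon\in[0,1]$. Also $\|\nabla e^{tD\Delta}f\|_k\le Ct^{-1/2}\|f\|_k$ for bounded $t$. Hence Duhamel's formula is solved by contraction, and the solution continues as long as $\|\cdot\|_0$ stays bounded.

Differentiating once, then twice, gives inequalities that are linear in the highest norm. The singular Grönwall lemma [14, Lemma 7.1.1] then bounds $\|\cdot\|_1$ and $\|\cdot\|_2$. Since $\|(K_\varepsilon-K)*\rho\|_\infty\le C\varepsilon^2\|\rho\|_2$, the same lemma and a continuity argument give (2.3). By uniqueness for the linear equation, $\rho^\varepsilon$ is the law of the diffusion (2.4) below, so it is a probability density.

For the pseudo-gravity kernel, the marginal $\int\rho\,dx$ solves a heat equation with source $-\partial_y\int\rho\,(K*\rho)_y\,dx$. The last integral is bounded by $\|\rho\|_\infty$. So if $\rho$ is bounded, both marginals are bounded on finite time intervals. Then $K*\rho$ is bounded, and so is $\|\rho\|_0$. ∎

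In particular, $T^*=\infty$ for the large values of $D$ considered in [1], where $\rho$ is bounded [1, Proposition 2.1].

The $Z_i(0)$ are independent with law $\rho_0$, and $\mu_t=N^{-1}\sum_i\delta_{Z_i(t)}$. The independent mean-field particles are defined by
$$d\bar Z_i=(K_\varepsilon*\rho^\varepsilon_t)(\bar Z_i)\,dt+\sqrt{2D}\,dB_i,\qquad\bar Z_i(0)=Z_i(0).\tag{2.4}$$
By a *triangle* we mean any intersection of three closed half-planes. This includes quadrants and lines.

**Theorem 2.2.** *Let $D>0$ and $T<T^*$. There are $c>0$, $N_0$ and an absolute constant $\gamma$ with the following property. For every $N\ge N_0$ and every $\varepsilon\in(0,\varepsilon_0]$, with probability at least $1-e^{-c(\log N)^2}$, we have*
$$|\mu_t(G)-\rho^\varepsilon_t(G)|\le(\log N)^2\sqrt{\frac{\min(|G|,1)}N}+\frac{(\log N)^4}N\tag{2.5}$$
*for all $t\le T$ and all triangles $G$, and*
$$\max_i\ \sup_{t\le T}|Z_i(t)-\bar Z_i(t)|\le\frac{(\log N)^\gamma}{\sqrt N}.\tag{2.6}$$

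The next result shows that the order $N^{-1/2}$ cannot be improved.

**Theorem 2.3.** *Let $t<T^*$, $\varphi\in C_b^\infty$ and $\varepsilon=\varepsilon_N\to0$. Let $(\varphi_s)_{s\le t}$ solve*
$$\partial_s\varphi_s+D\Delta\varphi_s+(K*\rho_s)\cdot\nabla\varphi_s-K*(\rho_s\nabla\varphi_s)=0,\qquad\varphi_t=\varphi,\tag{2.7}$$
*where the last convolution includes a scalar product. Then $\sqrt N\langle\mu_t-\rho_t^\varepsilon,\varphi\rangle$ converges in law to a centred Gaussian variable of variance*
$$\operatorname{Var}_{\rho_0}(\varphi_0)+2D\int_0^t\langle\rho_s,|\nabla\varphi_s|^2\rangle\,ds.$$

In the Wasserstein distance used in [1], we obtain the following.

**Corollary 2.4.** *For the pseudo-gravity kernel, $N\ge N_0$ and $0<\varepsilon\le\varepsilon_0$,*
$$\sup_{t\le T}\mathbb E\,W_1(\mu_t,\rho_t)\le C(\log N)^{\gamma+1}N^{-1/2}+C\varepsilon^2.$$

**Proof.** The empirical measure of $N$ independent points in the plane with bounded third moment has expected $W_1$ error $O(N^{-1/2}\log N)$ [10, Theorem 1]. Combine this with (2.6) and (2.3). Since $K_\varepsilon$ is odd and $z\cdot K_\varepsilon(z)\le0$, we have $\mathbb E\langle\mu_t,|z|^2\rangle\le C$. The Cauchy–Schwarz inequality then disposes of the exceptional event. ∎

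## 3 A priori estimates

Fix $\varepsilon\in(0,\varepsilon_0]$. From now on we write $\rho$ for $\rho^\varepsilon$, and
$$\nu=\mu-\rho,\qquad F=K_\varepsilon*\rho,\qquad b_i=(K_\varepsilon*\mu)(Z_i).$$
The field $F$ is bounded in $C^2$. Since $K_\varepsilon(0)=0$, $b_i$ is the drift in (1.2). Set
$$L=\log N,\qquad R=L^5,\qquad Q=[-R,R]^2,\qquad\ell_0=\frac1{NR},\qquad h_1=\frac RN.$$

We write $X\lesssim Y$ for $X\le CY$, where $C$ depends only on $D,\kappa,\rho_0,T$. We write $X\preceq Y$ for $X\le L^{\gamma}Y$, with some absolute $\gamma$ and $N$ large. An event holds *with high probability* (w.h.p.) if it fails with probability at most $e^{-cL^2}$. Polynomially many such events may be intersected. For a continuous martingale $M$ starting from $0$ and a constant $v$, the exponential inequality gives
$$\langle M\rangle\le v\quad\Longrightarrow\quad\sup|M|\le L\sqrt v\quad\text{w.h.p.}\tag{3.1}$$

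### 3.1 A stopping time

A *polygon* is an intersection of open or closed half-planes. Their number will always be bounded by an absolute constant. Put
$$\alpha(P)=\min(|P|,1)+L^4/N,\qquad\Psi(P)=\sqrt{\alpha(P)/N}.$$
If $0\le\varphi\le1$ and $\int\varphi\le|P|$, Bernstein's inequality gives
$$|\langle\nu_0,\varphi\rangle|\le L^{3/2}\Psi(P)\quad\text{w.h.p.}\tag{3.2}$$

Consider the half-planes $\{z\cdot e\le a\}$ with $e$ in an $N^{-2}$-net of the circle and $a\in N^{-2}\mathbb Z\cap[-4R,4R]$. Let $\mathcal N$ be the family of intersections of $2Q$ with three of them. Its cardinality is polynomial in $N$. Define the continuous process
$$S(t)=\max_{P\in\mathcal N}\frac{|\langle\nu_t,g_{\ell_0}*\mathbf 1_P\rangle|}{\Psi(P)}.$$
Let $\tau$ be the first time at which $S\ge L^2$ or a particle is outside the interior of $Q$, capped at $T$. By (3.2) and the decay of $\rho_0$, w.h.p. $S(0)\le L^{3/2}$ and all particles start in $Q/2$. We work on the event $\{\tau>0\}$.

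**Lemma 3.1.** *For $t\le\tau$ and every polygon $P$, $\ |\nu_t(P)|\lesssim(1+S(t))\Psi(P)$.*

**Proof.** Let $G$ be a triangle and $\eta=L\ell_0$. Move its three boundary lines outwards, or inwards, by about $2\eta$. This gives $P^\pm\in\mathcal N$ with $|P^\pm|\le|G|+C\eta R$ and
$$g_{\ell_0}*\mathbf 1_{P^-}-e^{-L^2/2}\le\mathbf 1_G\le g_{\ell_0}*\mathbf 1_{P^+}+e^{-L^2/2}\quad\text{on }Q.$$
On $Q$, the two outer functions differ by $O(e^{-L^2/2})$, except on three strips of width $C\eta$. These strips have $\rho$-mass $O(\eta)$. The measure $\mu$ is carried by $Q$, and $\rho(Q^c)\lesssim e^{-R/2}$. Since $\eta\le\Psi(G)$ and $\eta R\le L^4/N$, the claim follows for $G$.

For a general $P$, triangulate $P\cap Q$. The boundaries lie on a bounded number of lines, to which the bound just proved applies with zero area. ∎

Thus, for $t\le\tau$,
$$|\nu(P)|\lesssim L^2\Psi(P\cap Q),\qquad(\mu+\rho)(P)\lesssim\alpha(P).\tag{3.3}$$

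Let $\lambda$ be the sum of $|\kappa|$ and the uniform measure on the circle, and put
$$E_r(z)=\int e^{-(z\cdot e^\perp)^2/8r^2}\lambda(de).$$
A strip $\Sigma$ of width $r\ge h_1$ has $\rho(\Sigma)\lesssim r$ and $\Psi(\Sigma\cap Q)\lesssim r$. Hence, for $t\le\tau$ and $r\ge h_1$,
$$(\mu+\rho)(\Sigma)\lesssim L^2r,\qquad\sup_z\langle\mu+\rho,E_r(z-\cdot)\rangle\lesssim L^2r.\tag{3.4}$$

### 3.2 Test functions

A *half-strip* is a strip or its intersection with a half-plane. For a finite measure $m$, let $\omega_r(m)$ be the supremum of $|m(\Sigma)|$ over half-strips $\Sigma$ of width at most $r$.

**Lemma 3.2.** *Let $t\le\tau$, let $P$ be a polygon and let $k\le3$.*

*i) The function $\nabla^kK_r(z-\cdot)$ is a superposition of indicators of half-strips of width at most $r$, with total weight $O(r^{-1-k})$. In particular $\|\nabla^kK_r*m\|_\infty\lesssim r^{-1-k}\omega_r(m)$.*

*ii) $|\langle\nu,\mathbf 1_P\,K_\varepsilon*f\rangle|\lesssim(1+S)\Psi(P)\|\nabla f\|_{L^1}$ for $f\in W^{1,1}$.*

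*iii) $|\langle\nu,\mathbf 1_Pf\rangle|\preceq\Psi(P\cap Q)\|f\|_{C^2}$.*

**Proof.** For i) and ii), fix $e$ and use the coordinates $(x,y)=(z\cdot e,z\cdot e^\perp)$.

i) We have to treat products $r^{-1-k}f_1(x/r)f_2(y/r)$, where $f_1'$ and $f_2$ are Schwartz functions. Write $f_1$ as a constant plus a superposition of half-lines. Write $f_2$ as a superposition of the intervals with endpoints $0$ and $b$, with weight $|f_2'(b)|\,db$. Cut each such interval into $\lceil|b|\rceil$ pieces.

ii) We have $\operatorname{sgn}(x)\delta(y)=\frac12\partial_y[\operatorname{sgn}(x)\operatorname{sgn}(y)]$. So $K_\varepsilon*f$ is a superposition of indicators of quadrants, with total weight $O(\|\nabla f\|_{L^1})$. Apply Lemma 3.1.

iii) Integrating from a corner of $Q$ writes $f|_Q$ as a superposition of indicators of rectangles, with total weight $O(R^2\|f\|_{C^2})$. Apply (3.3). ∎

For $t\le\tau$, $\ell_0\le h\le1$ and $r\ge h$, it follows that
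$$\omega_h(\nu)\preceq\sqrt{h/N},\qquad\|\nabla^kK_r*\nu\|_\infty\preceq h^{-1-k}\sqrt{h/N}.\tag{3.5}$$

### 3.3 Local times

Write $Z_{ij}=Z_i-Z_j$ and set
$$A_i(t)=\frac1N\sum_{j\ne i}\int_0^t\!\!\int\delta_\varepsilon(Z_{ij}\cdot e^\perp)\,\lambda(de)\,ds.$$
We denote by $A_i(I)$ the increment over an interval $I$. The uniform part of $\lambda$ gives $\int\delta_\varepsilon(z\cdot e^\perp)\lambda(de)\gtrsim(|z|+\varepsilon)^{-1}$. Therefore
$$|b_i|\le A_i',\qquad\frac1N\sum_{j\ne i}\frac1{|Z_{ij}|+\varepsilon}\lesssim A_i'.\tag{3.6}$$

**Lemma 3.3.** *W.h.p., for all $i$, all intervals $I\subset[0,\tau]$ and all $h\ge h_1$,*
$$A_i(I)\lesssim L^4|I|+L^2h_1^2,\qquad\frac1N\sum_{j\ne i}\int_0^\tau E_h(Z_{ij})\,(dA_i+dA_j)\preceq h.\tag{3.7}$$
*In particular, w.h.p. no particle reaches $\partial Q$ during $[0,\tau]$.*

**Proof.** Put $\chi_r(y)=\int_\varepsilon^{\varepsilon\vee r}\delta_{r'}(y)\,r'\,dr'$. Direct integration gives
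$$\chi_r''=\delta_{\varepsilon\vee r}-\delta_\varepsilon,\qquad r^{-1}|\chi_r(y)|+|\chi_r'(y)|\lesssim e^{-y^2/2r^2}.\tag{3.8}$$

Cut time into elementary intervals of length $\theta=h_1^2/L^2$. W.h.p. each Brownian motion oscillates by $O(h_1)$ on each of them. Let $I\subset[0,\tau]$ be an initial part of an elementary interval, and assume for the moment that $\max_jA_j(I)\le h_1$. Then every particle moves by $O(h_1)$ during $I$. So $E_h(Z_{ij})$ is dominated by a multiple of $E_{2h}(Z_{ij})$ at the initial time of $I$. By (3.4),
$$\frac1N\sum_{j\ne i}\int_IE_h(Z_{ij})\,(dA_i+dA_j)\lesssim L^2h\max_jA_j(I).\tag{3.9}$$

Apply Itô's formula to $N^{-1}\sum_{j\ne i}\int\chi_{h_1}(Z_{ij}\cdot e^\perp)\lambda(de)$. The term containing $\delta_\varepsilon$ is $-2DA_i(I)$. We bound the others with (3.4) and (3.8).

- The boundary terms are $O(L^2h_1^2)$.
- The term containing $\delta_{\varepsilon\vee h_1}$ is $O(L^2\theta)$.
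- The martingale has bracket $O(L^4h_1^2\theta)$, so w.h.p. it is $O(L^2h_1^2)$.
- The drift terms are bounded by (3.9) with $h=h_1$.

Hence
$$\max_iA_i(I)\lesssim L^2h_1^2+L^2h_1\max_jA_j(I).\tag{3.10}$$
Since $L^2h_1\to0$, we get $\max_iA_i(I)\lesssim L^2h_1^2\ll h_1$. By continuity, the provisional assumption is never violated.

Summing this bound and (3.9) over elementary intervals proves (3.7). Finally, w.h.p. each particle moves by $O(L^4)\ll R$ during $[0,\tau]$. ∎

## 4 The quadratic term

Let $J^N=\mu\,K_\varepsilon*\mu$ and $J=\rho F$ be the two fluxes. Then
$$J^N-J=\nu F+\rho\,K_\varepsilon*\nu+\nu\,K_\varepsilon*\nu.\tag{4.1}$$
Write $\dot\varphi=(\partial_s+D\Delta)\varphi$. Since $K_\varepsilon$ is odd, Itô's formula gives
$$d\langle\nu,\varphi\rangle=\langle\nu,\dot\varphi+F\cdot\nabla\varphi-K_\varepsilon*(\rho\nabla\varphi)\rangle\,ds+\langle\nu,\nabla\varphi\cdot K_\varepsilon*\nu\rangle\,ds+dW,\tag{4.2}$$
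where $dW=\sqrt{2D}\,N^{-1}\sum_i\nabla\varphi(Z_i)\cdot dB_i$. The following estimate lets us replace $K_\varepsilon$ in the quadratic term by a smoother kernel.

**Proposition 4.1.** *Let $h\in[\ell_0,1]$ and let $I=[s_0,s_1]\subset[0,T]$. Put $d=|I|+\ell_0^2$ and $w=\sqrt{h/N}$. Let $\psi$ be a deterministic vector field, bounded in $C^{1,2}$. Suppose that the constants $p,q,q',n$ satisfy, on $I\cap[0,\tau]$,*
$$\|\psi\|_\infty+h\|\nabla\psi\|_\infty\le p,\qquad\langle\mu+\rho,|\psi|\rangle\le q,\qquad\langle\mu+\rho,|\nabla\psi|+h|\dot\psi|\rangle\le q',\qquad\omega_h(\psi\nu)\le n.$$
*Then, w.h.p., for all $t\in I\cap[0,\tau]$,*
$$\Big|\int_{s_0}^t\langle\nu,\psi\cdot(K_\varepsilon-K_{\varepsilon\vee h})*\nu\rangle\,ds\Big|\preceq(hq+dq')\,w+\big(d+\sqrt{d/N}\big)(pw+n).\tag{4.3}$$

**Proof.** We may assume $\varepsilon<h$. Define
$$U=\int_\varepsilon^hK_r\,r\,dr,\qquad\Xi(z,z')=U(z-z')\cdot\big(\psi(z)-\psi(z')\big),$$
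$$Y=\langle\nu\otimes\nu,\Xi\rangle=2\langle\nu,\psi\cdot U*\nu\rangle,\qquad V(z)=\int\nabla_z\Xi(z,z')\,\nu(dz').$$
The function $\Xi$ is symmetric, and both $\Xi$ and $\nabla_z\Xi$ vanish on the diagonal. By (2.2), Itô's formula and the equation for $\rho$,
$$\begin{aligned}4D\langle\nu,\psi\cdot(K_\varepsilon-K_h)*\nu\rangle\,ds={}&-dY+2\langle\nu,\dot\psi\cdot U*\nu\rangle\,ds+2\langle J^N-J,V\rangle\,ds+dM\\&+4D\langle\nu\otimes\nu,\nabla U(z-z'):\nabla\psi(z)\rangle_{\ne}\,ds.\end{aligned}\tag{4.4}$$
Here $dM=2\sqrt{2D}\,N^{-1}\sum_iV(Z_i)\cdot dB_i$. The subscript $\ne$ means that the terms $i=j$ are omitted from $\mu\otimes\mu$.

*The first two terms.* Lemma 3.2 i) and (3.5) give $\|U*\nu\|_\infty\preceq hw$. So these terms contribute $\preceq(hq+dq')w$.

*Splitting $U$.* Let $h_0=N^{-10}$. Write $U=U^{\rm s}+U^{\rm r}$ according to $r<h_0$ or $r\ge h_0$ in the integral. Lemma 3.2 i) gives
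$$\|\nabla U^{\rm r}*m\|_\infty\lesssim L\,\omega_h(m),\qquad\|\nabla U^{\rm r}\|_\infty\lesssim L.$$
For $U^{\rm s}$ we use the elementary bounds
$$\int_0^{h_0}|\delta_r'(y)|\,r\,dr\lesssim e^{-y^2/2h_0^2},\qquad\int_\varepsilon^{\varepsilon\vee h_0}g_r(z)\,r\,dr\lesssim\frac{h_0}{|z|+\varepsilon}.$$
They imply
$$|\nabla U^{\rm s}(z)|\lesssim E_{h_1}(z)+\frac{h_0}{|z|+\varepsilon}.\tag{4.5}$$
By (3.4), any translate of $E_{h_1}$ has $(\mu+\rho)$-integral $\preceq1/N\preceq w$. Note also that $h_0\|\nabla\psi\|_\infty\le pw$.

*The flux and the martingale.* We have
$$V(z)=\int\nabla U(z-z')\big(\psi(z)-\psi(z')\big)\,\nu(dz')+\nabla\psi(z)\,(U*\nu)(z).$$
The last term is $\preceq pw$, and $U^{\rm r}$ contributes $\preceq pw+n$ to the integral. For $U^{\rm s}$, the difference $\psi(z)-\psi(z')$ cancels the denominator in (4.5), and the contribution is $\preceq pw$. Thus
$$\|V\|_\infty\preceq pw+n\quad\text{on }I\cap[0,\tau].\tag{4.6}$$
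By (3.6) and (3.7), the total variation of $J^N-J$, integrated over $I\cap[0,\tau]$, is $\preceq d$. So the flux term is $\preceq d(pw+n)$. By (3.1), w.h.p. $|M|\preceq\sqrt{d/N}\,(pw+n)$.

*The last term.* The part $U^{\rm r}$ contributes $\preceq q'w$ per unit time. This includes the cost $O(Lq'/N)$ of restoring the diagonal. The term $E_{h_1}$ in (4.5) also contributes $\preceq q'w$. By (3.6), the remaining part of (4.5) contributes at most
$$Ch_0\|\nabla\psi\|_\infty\Big(1+\frac1N\sum_iA_i'\Big).$$
Its time integral is $\preceq dpw$. ∎

We need three instances of this estimate.

**Corollary 4.2.** *Put $\mathcal Q_t(\psi)=\int_0^t\langle\nu,\psi\cdot K_\varepsilon*\nu\rangle\,ds$. For each of the following fields, the stated bound holds w.h.p. for all $t\le\tau$.*

*i) If $\psi$ is deterministic and $\|\psi\|_{C^2}+\|\dot\psi\|_\infty\le H$, then $|\mathcal Q_t(\psi)|\preceq HN^{-4/7}$. The same holds on any given subinterval.*

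*ii) Let $P\in\mathcal N$ and $t_*\le T$, and put*
$$\varphi_s=g_{\ell(s)}*\mathbf 1_P,\qquad\ell(s)^2=\ell_0^2+2D(t_*-s).\tag{4.7}$$
*Then $|\mathcal Q_t(\nabla\varphi)|\preceq N^{-1/200}\Psi(P)$, provided $t\le t_*$.*

*iii) Let $N^{-1/2}\le r\le r'\le\min(2r,1)$, and let $u$ be a component of $\int_r^{r'}K_\sigma\,\sigma\,d\sigma$. If $\psi(s,z)=\nabla u(Z_i(s)-z)$, then $|\mathcal Q_t(\psi)|\preceq N^{-1/2}$.*

**Proof.** i) Take $h=N^{-1/7}$. We may take $p,q,q'\lesssim H$, and $n\preceq Hw$ by Lemma 3.2 iii). So (4.3) is $\preceq Hw=HN^{-4/7}$. By Lemma 3.2 iii) and (3.5), the term with kernel $K_{\varepsilon\vee h}$ is $\preceq N^{-1/2}Hh^{-3}w\le HN^{-4/7}$.

ii) Write $\alpha=\alpha(P)$, $\Psi=\Psi(P)$ and $\psi=\nabla\varphi$. We have $\dot\psi=0$. For $k\le3$ and $\ell=\ell(s)$,
$$|\nabla^k\varphi_s|\lesssim\ell^{-k}\,g_{2\ell}*\mathbf 1_P\lesssim\ell^{-k}\min(1,\sqrt\alpha/\ell).\tag{4.8}$$

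Let $\ell_1=N^{-1/100}$. On the time interval where $\ell(s)\ge\ell_1$, apply i) with $H\lesssim\sqrt\alpha\,\ell_1^{-4}$. The result is $\preceq N^{1/25-1/14}\Psi\le N^{-1/200}\Psi$.

Cut the remaining time into $O(L)$ intervals on which $\ell(s)\in[\ell,2\ell]$, with $\ell_0\le\ell\le\ell_1$. On each one take $h=\ell$, so that $d\lesssim\ell^2$. The field $\psi$ is a superposition of translates of $\mathbf 1_P$ with total weight $O(1/\ell)$. By (3.3) and (4.8), we may take
$$p\lesssim\min(\ell^{-1},\sqrt\alpha\,\ell^{-2}),\qquad q\lesssim\alpha/\ell,\qquad q'\lesssim\alpha/\ell^2,\qquad n\preceq\Psi/\ell.$$
Using $\alpha\lesssim1$, $1/N\le\Psi$ and $1/N\preceq\ell$, we obtain
$$(hq+dq')w+d(pw+n)\preceq\sqrt\ell\,\Psi,\qquad\sqrt{d/N}\,(pw+n)\preceq\frac{\sqrt\ell}N+\frac\Psi{\sqrt N}\preceq\sqrt\ell\,\Psi.$$
By (3.5), the term with kernel $K_{\varepsilon\vee h}$ is $\preceq dqw/h\lesssim\sqrt\ell\,\Psi$. Summing over the intervals gives $\preceq\sqrt{\ell_1}\,\Psi$.

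iii) Take $h=r$ and $\psi^a(z)=\nabla u(a-z)$. For $k\le2$, we have $|\nabla^k\psi^a|\lesssim r^{-k}E_{2r}(a-\cdot)$. By Lemma 3.2 i), $\nabla^k\psi^a$ is also a superposition of half-strips of width at most $2r$, with total weight $O(r^{-k})$. Uniformly in $a$, we may therefore take $p\lesssim1$, $q\preceq r$, $q'\preceq1$ and $n\preceq w$.

Repeat the proof of Proposition 4.1 with $a=Z_i(s)$. Itô's formula has the additional terms
$$\nabla_aY\cdot dZ_i+D\Delta_aY\,ds+\frac{4D}N(\nabla_a\cdot V)(Z_i)\,ds.$$
From $Y=2\langle\nu,\psi^a\cdot U*\nu\rangle$ we get $|\nabla_aY|\preceq rw$ and $|\Delta_aY|\preceq w$. Estimate (4.6), applied to $\nabla_a\psi^a$, gives $\|\nabla_aV\|_\infty\preceq w/r$. By (3.7) and (3.1), the additional terms contribute $\preceq w$. The right side of (4.3) and the term with kernel $K_{\varepsilon\vee h}$ are also $\preceq w$. Finally, $w\le N^{-1/2}$. ∎

## 5 Convergence of the particle approximation

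### 5.1 The mass of triangles

Take $P\in\mathcal N$ and $t_*$ in a grid of $[0,T]$ that has mesh $N^{-10}$ and contains $T$. Use the test function (4.7) in (4.2). We bound each term for $t\le\min(t_*,\tau)$, simultaneously for all these choices.

The initial term is at most $L^{3/2}\Psi(P)$, by (3.2). By (4.8) and (3.3),
$$\langle W\rangle\lesssim\frac1N\int_0^{t_*}\frac{\alpha(P)}{\ell(s)^2}\,ds\lesssim L\,\Psi(P)^2.$$
So w.h.p. $|W|\lesssim L^{3/2}\Psi(P)$. The quadratic term is at most $\Psi(P)$, by Corollary 4.2 ii).

There remain two linear terms, in which no logarithm may be lost. Since $\nabla\varphi_s=\int\nabla g_\ell(\xi)\mathbf 1_{P+\xi}\,d\xi$, Lemma 3.2 ii) with $f=\rho$ gives
$$|\langle\nu,F\cdot\nabla\varphi\rangle|\lesssim\ell^{-1}(1+S)\Psi(P).$$

For the other one we use two bounds on $\|\nabla(\rho\nabla\varphi)\|_{L^1}$. By (4.8) it is $O(|P|\ell^{-2})$. It is also $O(\ell^{-1})$: the derivatives of $\varphi$ have Gaussian decay, at scale $\ell$, away from the lines bounding $P$, and $|\rho|+|\nabla\rho|\lesssim e^{-|z|}$. Hence it is $O(\sqrt{\alpha(P)}\,\ell^{-3/2})$. Lemma 3.2 ii), applied to the whole plane, gives
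$$|\langle\nu,K_\varepsilon*(\rho\nabla\varphi)\rangle|\lesssim\ell^{-3/2}(1+S)\Psi(P).$$

Given $t\le\tau$, choose for $t_*$ the next grid point. Then $\|\varphi_t-g_{\ell_0}*\mathbf 1_P\|_\infty\lesssim N^{-7}$. Taking the maximum over $P$, we conclude that w.h.p.
$$S(t)\lesssim L^{3/2}+\int_0^t(t-s)^{-3/4}S(s)\,ds\qquad(t\le\tau).$$
The singular Grönwall lemma gives $S\lesssim L^{3/2}\ll L^2$ on $[0,\tau]$. Together with Lemma 3.3, this shows that $\tau=T$ w.h.p. Lemma 3.1 now gives (2.5). ∎

### 5.2 Trajectories

We have
$$Z_i(t)-\bar Z_i(t)=\int_0^t\big(F(Z_i)-F(\bar Z_i)\big)\,ds+\int_0^t(K_\varepsilon*\nu)(Z_i)\,ds,$$
and $F$ is Lipschitz. So it suffices to show that the last integral is $\preceq N^{-1/2}$ w.h.p., for $t\le\tau$. Put $h=N^{-1/2}$ and write
$$K_\varepsilon=(K_\varepsilon-K_{\varepsilon\vee h})+(K_{\varepsilon\vee h}-K_1)+K_1.$$
The last kernel is handled by (3.5).

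*Scales below $h$.* Assume $\varepsilon<h$. We have $\|(K_\varepsilon-K_h)*\rho\|_\infty\lesssim h^2$, so only $\mu$ matters. Write $(x,y)=(Z_{ij}\cdot e,Z_{ij}\cdot e^\perp)$. Let $(f,\sigma)$ be either $(\operatorname{sgn}_h,\kappa)$ or $(e^{-x^2/2h^2},|\kappa|)$. Apply Itô's formula to $N^{-1}\sum_{j\ne i}\int f(x)\chi_h(y)\,\sigma(de)$.

By (3.8), the function of $Z_{ij}$ being summed is $O(hE_h)$ and its gradient is $O(E_h)$. The boundary terms, the drift terms and the martingale are therefore $\preceq h$, by (3.4), (3.7) and (3.1). Moreover,
$$|f''(x)\chi_h(y)|\lesssim h^{-1}e^{-|Z_{ij}|^2/4h^2}.$$
The average of the right side over $j$ is $\preceq h$, by (3.3). Hence
$$\Big|\frac1N\sum_{j\ne i}\int_0^t\!\!\int f(x)\,(\delta_\varepsilon-\delta_h)(y)\,\sigma(de)\,ds\Big|\preceq h.\tag{5.1}$$
For the Gaussian choice of $f$, the term with $\delta_h$ is itself $\preceq h$, again by (3.3). So the same is true of the term with $\delta_\varepsilon$. Now
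$$K_\varepsilon-K_h=\int\big[\operatorname{sgn}_h(x)(\delta_\varepsilon-\delta_h)(y)+(\operatorname{sgn}_\varepsilon-\operatorname{sgn}_h)(x)\,\delta_\varepsilon(y)\big]\kappa(de),$$
and $|\operatorname{sgn}_\varepsilon-\operatorname{sgn}_h|\le e^{-x^2/2h^2}$. Thus the scales below $h$ contribute $\preceq N^{-1/2}$.

*Scales above $h$.* By (2.2), each component of $K_1-K_{\varepsilon\vee h}$ is a sum of $O(L)$ terms $\Delta u$, with $u$ as in Corollary 4.2 iii). Put $\psi=\nabla u(Z_i-\cdot)$. Itô's formula gives
$$d\,(u*\nu)(Z_i)=\big[2D(\Delta u*\nu)(Z_i)+b_i\cdot(\nabla u*\nu)(Z_i)-\langle J^N-J,\psi\rangle\big]\,ds+dM.\tag{5.2}$$
By (3.5), $u*\nu$ and $\nabla u*\nu$ are $\preceq N^{-1/2}$. Since $\|\nabla u\|_\infty\lesssim1$, we also have $\langle M\rangle\preceq1/N$. In view of (3.7) and (3.1), only the flux term remains. We decompose it by (4.1).

- The term $\langle\nu,F\cdot\psi\rangle$ is $\preceq N^{-1/2}$, by Lemma 3.2 i) and iii).
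- The term $\langle\rho\psi,K_\varepsilon*\nu\rangle$ is $\preceq N^{-1/2}$, by Lemma 3.2 ii), since $\|\nabla(\rho\psi)\|_{L^1}\lesssim1$.
- The time integral of the quadratic term is $\preceq N^{-1/2}$, by Corollary 4.2 iii).

This proves (2.6) and completes the proof of Theorem 2.2. ∎

### 5.3 Fluctuations

Take $T\in[t,T^*)$, and let $\varphi^\varepsilon$ solve (2.7) with $K_\varepsilon$ and $\rho^\varepsilon$. By (2.3), the operator $\varphi\mapsto F\cdot\nabla\varphi-K_\varepsilon*(\rho\nabla\varphi)$ maps $C_b^3$ to $C_b^2$, uniformly in $\varepsilon$. Duhamel's formula shows that $\varphi^\varepsilon$ exists, is bounded in $C_b^3$, and converges in $C_b^1$ to the solution of (2.7) as $\varepsilon\to0$. The field $\nabla\varphi^\varepsilon$ satisfies the hypothesis of Corollary 4.2 i) with $H\lesssim1$. So (4.2) gives, w.h.p.,
$$\sqrt N\langle\nu_t,\varphi\rangle=\sqrt N\langle\nu_0,\varphi_0^\varepsilon\rangle+\sqrt N\,W_t+o(1).$$

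The classical central limit theorem applies to the first term. The bracket $N\langle W\rangle_t=2D\int_0^t\langle\mu_s,|\nabla\varphi_s^\varepsilon|^2\rangle\,ds$ is bounded. By Lemma 3.2 iii), it converges in probability to the second term of the stated variance. For real $\xi$, the process $\exp(\mathrm i\xi\sqrt NW+\xi^2N\langle W\rangle/2)$ is a bounded martingale starting from $1$. Hence $\sqrt NW_t$ is asymptotically Gaussian and asymptotically independent of the initial positions. This proves Theorem 2.3. ∎

## 6 Particles without cut-off

We return to the pseudo-gravity kernel. Write $Z_i=(X_i,Y_i)$, $X_{ij}=X_i-X_j$ and $Y_{ij}=Y_i-Y_j$.

A *solution of the singular system* up to a stopping time $\zeta\le T$ is a continuous adapted process, with independent initial positions of law $\rho_0$, that has the following three properties on $[0,\zeta]$.

First, the local times
$$\Lambda^x_{ij}(t)=\lim_{r\to0}\int_0^t\delta_r(X_{ij})\,ds,\qquad\Lambda^y_{ij}(t)=\lim_{r\to0}\int_0^t\delta_r(Y_{ij})\,ds\tag{6.1}$$
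exist in probability, uniformly in $t$. Second, they give no mass to the times at which $Z_i=Z_j$. Third,
$$\begin{aligned}dX_i&=-\frac1N\sum_{j\ne i}\operatorname{sgn}(X_{ij})\,d\Lambda^y_{ij}+\sqrt{2D}\,dB_i^x,\\dY_i&=-\frac1N\sum_{j\ne i}\operatorname{sgn}(Y_{ij})\,d\Lambda^x_{ij}+\sqrt{2D}\,dB_i^y.\end{aligned}\tag{6.2}$$

**Theorem 6.1.** *Let $D>0$, $T<T^*$ and $N\ge N_0$.*

*i) There is a weak solution of the singular system with $\mathbb P(\zeta=T)\ge1-e^{-c(\log N)^2}$.*

*ii) Every solution satisfies (2.5) and (2.6) with $\varepsilon=0$ on $[0,\zeta]$, with probability at least $1-e^{-c(\log N)^2}$. If $\mathbb P(\zeta=T)\to1$, Theorem 2.3 holds as well for $t\le T$.*

### 6.1 Existence

Fix $N$ and stop the system (1.2) at $\tau=\tau^\varepsilon$.

*Tightness.* Apply Itô's formula as in Lemma 3.3, with $\chi_r$ for $r\le h_1$, and sum over $i$. By (3.4),
$$\sum_{i\ne j}\frac1NE_r(Z_{ij})(A_i'+A_j')\lesssim L^2h_1\sum_iA_i'.$$
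So the drift terms are absorbed, and for any interval $I$,
$$\sum_iA_i(I)\le C_N\big(r+|I|/r\big)+|M(I)|,\qquad\langle M\rangle(I)\le C_N|I|.$$
The choice $r=\min(h_1,\sqrt{|I|})$ gives $\mathbb E\big(\sum_iA_i(I)\big)^4\le C_N|I|^2$, uniformly in $\varepsilon$.

By Kolmogorov's criterion, the stopped positions and the stopped processes $\int\delta_\varepsilon(X_{ij})\,ds$ and $\int\delta_\varepsilon(Y_{ij})\,ds$ are tight, jointly with $B$ and $\tau^\varepsilon$. By Skorokhod's theorem, we may assume that they converge almost surely along a subsequence. Call the limits $Z,\Lambda^x,\Lambda^y,B,\zeta$.

In the right-continuous filtration generated by these processes and by $t\wedge\zeta$, $B$ is a Brownian motion and $\zeta$ is a stopping time. Section 5.1 gives the bound on $\mathbb P(\zeta=T)$. The process $Z_i$ is a semimartingale. The drift of $Y_i$ is dominated by $N^{-1}\sum_md\Lambda^x_{im}$, and symmetrically for $X_i$. By (3.4), no line ever contains more than $CL^2h_1N$ particles.

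*Simultaneous alignments carry no local time.* Fix $i\ne j$ and $k\ne l$, and put $x=X_{kl}$ and $y=Y_{ij}$. The martingale part of $(x,y)$ is a planar Brownian motion. So $y$ spends zero time at $0$. Moreover $\int_0^\zeta|(x,y)|^{-1}ds<\infty$, as one sees by applying Itô's formula to $(x^2+y^2+\eta^2)^{1/2}$ and letting $\eta\to0$.

For $\varepsilon>0$, apply Itô's formula to $f(x)\chi_r(y)$ with $f(x)=e^{-x^2/2r^2}$. Let $\varepsilon\to0$ and then $r\to0$. The terms behave as follows.

- The boundary terms are $O(r)$.
- The martingale tends to zero, since its bracket is $O\big(\int e^{-y^2/r^2}ds\big)$.
- The terms $f\delta_r$ and $f''\chi_r$ are $O\big(r^{-1}e^{-(x^2+y^2)/4r^2}\big)$. This is dominated by $C|(x,y)|^{-1}$, so their integrals tend to zero.
- The drift of $x$ is multiplied by $O\big(|x|r^{-1}e^{-x^2/2r^2}\big)$, which tends to zero boundedly and everywhere.
- The drift of $y$ is multiplied by $O(e^{-y^2/2r^2})$.

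We obtain, as measures in time,
$$\mathbf 1_{X_k=X_l}\,d\Lambda^y_{ij}\le\frac CN\,\mathbf 1_{Y_i=Y_j}\Big(\sum_{m\ne i}d\Lambda^x_{im}+\sum_{m\ne j}d\Lambda^x_{jm}\Big).\tag{6.3}$$

Let $\mathcal S^x$ be the set of times at which two abscissas coincide, and define $\mathcal S^y$ likewise. The right side of (6.3) does not depend on $k,l$, so it also dominates $\mathbf 1_{\mathcal S^x}d\Lambda^y_{ij}$. Sum over $i\ne j$ and use the bound on the number of aligned particles:
$$\sum_{i\ne j}\Lambda^y_{ij}(\mathcal S^x)\lesssim L^2h_1\sum_{i\ne j}\Lambda^x_{ij}(\mathcal S^y).$$
The symmetric inequality holds too. Both sums are finite and $L^2h_1\ll1$, so both vanish.

*Identification.* Since $\Lambda^y_{ij}$ does not charge $\{X_{ij}=0\}$, and symmetrically, the drifts in (1.2) converge to those in (6.2). Finally, repeat the computation above with $f=1$. The drift term now tends to zero, because the $\Lambda^x$ do not charge $\mathcal S^y$. What remains is (6.1). This proves i). ∎

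### 6.2 Estimates for an arbitrary solution

Take $\rho=\rho^0$ and cap $\tau$ at $\zeta$. Let $r\to0$ along a sequence for which (6.1) holds almost surely. Since the local times do not charge collisions, the measures $(K_r*\mu)(Z_i)\,ds$ converge weakly to the drift $d\beta_i$ in (6.2).

We go through Sections 3–5 with $r$ in place of $\varepsilon$ in $A_i$, $\chi$, $U$ and $\mathcal Q$, and with $d\beta_i$ in place of $b_i\,ds$ in Itô's formula. Denote the resulting functional by $A_i^r$, and put $A_i^0=N^{-1}\sum_{j\ne i}(\Lambda^x_{ij}+\Lambda^y_{ij})$. Then
$$|d\beta_i|\le dA_i^0,\qquad A_i^0(I)\le\liminf_{r\to0}A_i^r(I).$$

The brackets of all the martingales were bounded using only the definition of $\tau$. Their bounds therefore hold w.h.p. for each $r$, with constants independent of $r$. By Fatou's lemma, w.h.p. they all hold for infinitely many $r$. We pass to the limit along these values.

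Inequality (3.10) now has $A^r$ on the left and $A^0$ on the right. Letting $r\to0$ gives Lemma 3.3 for $A^0$. Returning to (3.10) then gives it for $A^r$. With these two bounds, the proofs of Proposition 4.1, Corollary 4.2 and (5.1) apply unchanged.

In (4.2) and (5.2), the flux $(J^N-J)\,ds$ is the weak limit of $(\mu K_r*\mu-\rho K_r*\rho)\,ds$. We decompose the latter as in (4.1). Section 5 bounds each resulting term uniformly in $r$, and the quadratic term in Section 5.3 remains $o(N^{-1/2})$. Letting $r\to0$ proves ii). ∎
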